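\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dB}{\partial B}
\newcommand{\cB}{\overline{B}}

\title{Lipschitz Continuity and Decomposition of Region of Attraction
Boundaries Under Parameter Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a vector field with a stable equilibrium point is perturbed, the boundary
of its region of attraction moves. Fisher and Hiskens proved that the motion is
continuous for boundaries of Morse--Smale type. We prove that it is Lipschitz
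with respect to the uniform norm of the perturbation, which is the optimal
rate. For a bounded region the only hypothesis is a transversality condition
on the unperturbed boundary, and this condition admits chaotic boundaries. We
also settle the theorem stated by Chiang, Hirsch and Wu in 1988, that the
boundary is the union of the stable manifolds of its critical elements, whose
proof was known to have a gap. It is true in the plane and false in every higher
dimension. For bounded regions, the missing hypothesis is exactly the absence of
homoclinic orbits. Finally, on compact manifolds and with no hyperbolicity
assumption, we give necessary and sufficient conditions for the states that
enter or leave the region to shrink onto its boundary, and to do so at a linear
rate.
\end{abstract}

\section{Introduction}

An engineered system survives a disturbance when the state in which it is left
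belongs to the region of attraction (RoA) of its operating point, usually a
stable equilibrium point (SEP). Both that state and the vector field depend on
uncertain parameters. To estimate the parameter values for which the system
recovers, one needs to know what the RoA boundary consists of and how far it
moves when the parameters change.

Chiang, Hirsch and Wu \cite[Theorem~4-2]{CHW} stated that the RoA boundary is
the union of the stable manifolds of its critical elements (equilibria and
periodic orbits). They assumed that these elements are hyperbolic, have
transverse invariant manifolds, and attract every orbit in the boundary. Fisher
and Hiskens \cite{FH21} disproved a lemma in the proof, which left the statement
undecided. In \cite{FH22} they proved the decomposition when the nonwandering
set near the boundary is a finite union of critical elements, and this version
is used in current computational work \cite{Wu}.

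The main theorem of \cite{FH22} shows that the decomposition persists in a $C^1$
continuous family, so that the boundary varies continuously. Its hypotheses
concern the RoA boundary in the product of state space and parameter space, and
one of them is imposed at every parameter value. The sequel \cite{FH23}, as
restated in \cite[Proposition~1]{Fi25}, moves the hypotheses to the nominal
parameter value, at the price of additional generic assumptions. Both
statements allow only finitely many critical elements, and neither gives a rate.

The present paper goes beyond these results in four ways.
\begin{enumerate}
\item The boundary is Lipschitz continuous, even under perturbations that are
only $C^0$ small (Theorem~\ref{thm:lip}). No generic assumption is made, and the
boundary may contain horseshoes. The main theorem of \cite{FH22} follows as a
special case.
\item The statement of \cite{CHW} is false in dimension three and above
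(Example~\ref{ex:main}). Theorem~\ref{thm:fixed} identifies exactly what it lacks.
\item Transversality can be dropped. If the boundary contains no cycle, its
continuity is equivalent to its decomposition at the nominal parameter value
(Theorem~\ref{thm:notrans}).
\item Hyperbolicity can be dropped as well. Theorem~\ref{thm:exact} gives exact
criteria for the one-sided form of continuity that the recovery problem uses, and
for a linear rate.
\end{enumerate}

Several ideas are borrowed. Our transversality condition and its dual form
come from Ma\~n\'e \cite{Ma}, and Lemma~\ref{lem:shadow} is a local version of
Pilyugin's Lipschitz shadowing theorem \cite{Pi}. Rates of continuity are known
in the analogous problem for global attractors \cite{BV}, where shadowing has
also been used \cite{AS}. The counterexample adapts the wandering domains of
Colli and Vargas \cite{CV}. The first part of Theorem~\ref{thm:exact} is in the
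spirit of Conley \cite{Co}, and the second uses an integrability argument of
Datko \cite{Da}.

Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:example} constructs
the counterexample. Section~\ref{sec:results} states and illustrates the
results. Section~\ref{sec:pfixed} treats a single vector field,
Section~\ref{sec:plip} treats families, and Section~\ref{sec:pexact} proves the
exact criteria. Section~\ref{sec:conc} records what remains open.

\section{Notation and Definitions}\label{sec:defs}

Let $M$ be a connected, complete Riemannian manifold of dimension $n$, such as a
compact manifold or $\R^n$. We write $S_r$ for the open $r$-neighborhood of a
set $S$, $\triangle$ for symmetric difference, and $d_h$ for Hausdorff distance.
Closed sets $S^p$ are \emph{Chabauty continuous} at $p_0$ if, whenever
$p_k\to p_0$, the lower and upper limits of $S^{p_k}$ both equal $S^{p_0}$. On a
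compact manifold this is Hausdorff continuity.

All vector fields are $C^1$ and complete. Their $C^0$ and $C^1$ norms on a
compact set $Q$ are $\|\cdot\|_Q$ and $\|\cdot\|_{1,Q}$. The nominal field is
$V$, with flow $\phi$. A \emph{trapping region} is a compact domain with $C^1$
boundary along which the field points strictly inward. Fix a trapping region
$P$ for $V$. It is also one for every field $U$ uniformly close to $V$ on $P$.
The \emph{RoA} $B(U)$ is the open invariant set of points whose forward orbit
under $U$ meets $P$. Put $B=B(V)$, and assume $B\ne M$. If $P$ is a suitable
small ellipsoid around a hyperbolic SEP and $U$ is $C^1$ close to $V$, then
$B(U)$ is the stable manifold of the perturbed SEP, as in \cite{FH22}. The
proofs allow any dynamics inside $P$.

A family $\{V_p\}_{p\in J}$ over a metric space $J$ is \emph{$C^k$ continuous}
if it is continuous in the $C^k$ norm on each compact set. We always have
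$V_{p_0}=V$, and $J$ is small enough that $B_p=B(V_p)$ is defined. The set
$B_J=\{(x,p):x\in B_p\}$ is open in $M\times J$. Put
\[
\Gamma=\{x:(x,p_0)\in\partial B_J\}.
\]
Thus $x\in\Gamma$ when $x\notin B$ and $x$ is a limit of points
$x_k\in B_{p_k}$ with $p_k\to p_0$. The set $\Gamma$ is closed, invariant, and
contains $\dB$. The equality $\Gamma=\dB$ prevents an initial condition from
leaving the RoA, as $p$ varies, without passing through its boundary.

An \emph{$\epsilon$-solution} of $U$ is a piecewise $C^1$ curve with
$|\dot\gamma-U(\gamma)|\le\epsilon$. Within a compact set, a jump of size
$\delta$ between two orbits can be replaced by an $O(\delta)$-solution of unit
duration. For $x\in M$ let
\[
E^s(x)=\{v\in T_xM:|d\phi_tv|\to0\text{ as }t\to\infty\},\qquad
E^u(x)=\{v\in T_xM:|d\phi_tv|\to0\text{ as }t\to-\infty\}.
\]
A covector $\xi\in T_x^*M$ is transported by
$\xi_t=\xi\circ(d\phi_t)_x^{-1}$. It is a \emph{Fr\'echet normal} to a closed
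set $S\ni x$ if $\xi(\exp_x^{-1}y)\le o(d(x,y))$ as $y\to x$ in $S$. A
\emph{normal} to $S$ is a limit in $T^*M$ of Fr\'echet normals. The normals form
a closed cone that is preserved by every $C^1$ diffeomorphism preserving $S$.

A \emph{heteroclinic sequence in $S$} is a sequence of critical elements
$X^1,X^2,\dots$ such that, for each $j$, $S$ contains a noncritical orbit in
$W^u(X^j)\cap W^s(X^{j+1})$. It is a \emph{cycle} if it returns to its first
term, so a homoclinic orbit is a cycle. A nonempty compact invariant set $L$ is
\emph{chain transitive} if any two of its points are joined by arbitrarily fine
pseudo-orbits inside $L$. We use three standard facts. In each, $X$ is a
hyperbolic critical element.
\begin{itemize}
\item[(F1)] If $X\subset\dB$, then $W^u(X)\setminus X$ meets $\cB$. If
$X\cap B=\emptyset$ and $W^u(X)$ meets $B$, then $W^s(X)\subset\dB$
\cite[Section~5]{FH22}.
\item[(F2)] $X$ has a neighborhood such that, for every $U$ that is $C^1$ close
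to $V$, each forward (backward) orbit of $U$ staying in it converges to the
continuation of $X$, and this continuation is the only nonempty invariant set
in it \cite{PdM}.
\item[(F3)] Limit sets of bounded half-orbits are chain transitive. So are
Hausdorff limits of chain transitive sets, also when the vector fields converge
uniformly on a compact set containing them. A chain transitive set that
properly contains $X$ meets $W^u(X)\setminus X$ \cite{HSZ}.
\end{itemize}

\section{Motivating Example}\label{sec:example}

\begin{example}[Failure of Decomposition and of Continuity]\label{ex:main}
We construct a $C^\infty$ one-parameter family $\{V_p\}$ on $\R^3$, with a
hyperbolic SEP, that has the following properties at $p_0=0$.
\begin{itemize}
\item[(i)] $\cB$ is compact, and $\dB$ contains exactly two critical elements,
a periodic orbit $X$ and an equilibrium $Y$. They are hyperbolic, all their
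stable and unstable manifolds are transverse, and every orbit in $\dB$ converges
to one of them.
\item[(ii)] $W^s(X)\not\subset\dB$.
\item[(iii)] $\dB_p$ is not continuous at $p=0$.
\end{itemize}
In backward time the RoA will follow a shrinking wandering domain of a planar
map. As in \cite{CV}, the shrinking is caused by a tangency. Here the tangency
is with a leaf of a horseshoe that belongs to no periodic orbit, so the
transversality in (i) does not detect it.

\medskip\noindent\emph{Step 1: a planar map.}
Put
\[
\mu=10^{-6},\quad t_i=2^{i+1}-1,\quad m_k=3\cdot2^k,\quad
u_k=\sum_{i=0}^k10^{-t_i},\quad u=\lim_{k\to\infty}u_k .
\]
The number $u$ is irrational. For $a\in\{-1,0,1\}$ let
$R_a=[a-\frac14,a+\frac14]\times[-4,4]$, and define
\[
f_p(x,y)=\big(10(x-a),\,a+\mu y\big)\ \text{ on }R_a\ (a=0,1),\qquad
f_p(x,y)=(u+p-y,\,3x)\ \text{ on }R_{-1}.
\]
These maps preserve orientation and have disjoint images. Hence $f=f_0$ extends
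to a smooth diffeomorphism of $\R^2$ that is isotopic to the identity with
compact support. For small $p$ we extend $f_p$ by following $f$ with the
time-$p$ flow of a compactly supported field that equals $\partial_x$ near
$f(R_{-1})$ and vanishes on $f(R_0\cup R_1)$. The origin is a saddle, and its
unstable manifold contains $I=[-\frac14,\frac14]\times\{0\}$.

\medskip\noindent\emph{Step 2: a wandering rectangle.}
For $k\ge3$ consider the pairwise disjoint rectangles
\[
D_k=\{(x,y):|x+1|\le\tfrac1{10},\ |10^{m_k}y-1|\le\tfrac1{20}\}\subset R_{-1}.
\]
Let $(x,y)\in D_k$ and $0\le p\le10^{-m_k-2}$. Write $y=10^{-m_k}(1+\eta)$ and
$x'=-1-\eta+10^{m_k}(u-u_k+p)$, so that $|x'+1|\le\frac1{10}$. Induction on $j$
gives, for $0\le j\le m_k$,
\begin{equation}\label{eq:orbit}
f_p^{j+1}(x,y)=\Big(\sum_{j\le t_i\le t_k}10^{j-t_i}+10^{j-m_k}x',\ \
\sum_{t_i<j}\mu^{j-1-t_i}+3\mu^jx\Big).
\end{equation}
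Indeed, for $j<m_k$ this point lies in $R_1$ if $j$ is one of the $t_i$, and in
$R_0$ otherwise. Since $\mu^{m_k-1-t_k}=10^{-m_{k+1}}$, at $j=m_k$ it equals
$(x',10^{-m_{k+1}}(1+\eta'))$ with $|\eta'|\le2\mu^{2^k}$. Therefore
\begin{equation}\label{eq:return}
f_p^{m_k+1}(D_k)\subset D_{k+1}.
\end{equation}

Take $p=0$ and $D=D_3$. No forward iterate of $D$ meets $D$. Along orbits from
$D$ we have $\eta\to0$ and $x'\to-1$ uniformly as $k\to\infty$. It follows that
the sets $f^j(D)$ accumulate exactly on
\[
\Omega=\{0\}\cup\operatorname{Orb}(h)\cup\operatorname{Orb}(w),\qquad
h=(1,0),\quad w=(-1,0),
\]
and that each orbit from $D$ accumulates on all of $\Omega$. To see this, let
$k\to\infty$ in \eqref{eq:orbit}. If $j$ or $m_k-j$ is constant, the limit is on
the orbit of $w$. If $j-t_i$ is constant with $i\to\infty$, the limit is on the
orbit of $h$. If $j$ moves away from all of these values, the limit is the
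origin. Every \emph{backward} orbit in $\Omega$ converges to the origin.

\medskip\noindent\emph{Step 3: transversality.}
We claim that every homoclinic orbit of the origin that stays in the three
rectangles $R_a$ is transverse. Near it, the passage from the $x$-axis to the
$y$-axis is an affine map. If the orbit visits $R_{-1}$ an even number of times,
this map preserves the horizontal direction, and the orbit is transverse.

An odd number of visits is impossible. Start at $(s,0)$ and follow the
coordinate that does not depend on $s$. It has the form $cu+c'$ with $c,c'$
rational, and initially $c=0$. Steps in $R_0\cup R_1$ multiply $c$ by a power of
$10$. The odd-numbered visits to $R_{-1}$ replace $c$ by $1-c$, and the
even-numbered ones replace it by $3c$. So $c\in3\,\mathbb Z[1/10]$ before each
odd visit, and $c\neq0$ after it. After an odd number of visits the first
coordinate is therefore irrational, and cannot be zero.

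Thus any homoclinic tangency has an iterate outside the rectangles, and
perturbations supported near that iterate move the unstable manifold in any
direction relative to the stable one. Consider the Baire space of smooth
diffeomorphisms that agree with $f$ on the rectangles and outside a large disk.
By Sard's theorem, exactly as in the proof of the Kupka--Smale theorem
\cite[Chapter~3]{PdM}, transversality of given compact pieces of the two
manifolds is open and dense in this space. We may therefore choose the extension
in Step~1 so that all homoclinic orbits of the origin are transverse.

\medskip\noindent\emph{Step 4: the flow.}
Suspend $f_p^{-1}$ to a field on $\R^2\times(\R/\mathbb Z)$ that equals
$\partial_\theta$ for $0\le\theta\le\frac12$ and outside a large solid torus.
Embed a larger solid torus in $\R^3$ and extend the field with compact support.
The origin gives a hyperbolic periodic orbit $X$, and $\Omega$ gives a compact
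invariant set $\hat\Omega\subset W^s(X)$. We identify $\R^2$ with the section
$\theta=0$.

In the box $D\times[0,\frac12]$, replace $\partial_\theta$ by $\nabla F$. Here
$F$ is a Morse function that equals $\theta$ near the boundary of the box and has
just two critical points, a local maximum $X^s$ and a saddle $Y$ of index two
\cite[Lemma~8.2]{Mi}. This defines $V_p$, with SEP $X^s$. For $p=0$, an orbit
that leaves the box never returns, because $D$ is wandering. The manifold
$W^u(Y)$ is one-dimensional, and $W^s(X)$ meets the section in a null set. After
a small horizontal translation of $F$, we may assume that $W^u(Y)$ misses
$W^s(X)$.

\medskip\noindent\emph{Step 5: verification.}
Let $p=0$. A point of the box either leaves through the top, which is an open
condition, or converges to $X^s$ or $Y$. In backward time it either converges to
one of these two points or leaves through $D$ and accumulates on all of
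$\hat\Omega$. Since $B$ is open, some $q\in D$ lies in $B$. By Step~2, $\cB$ is
compact and
\[
\hat\Omega\subset\dB\subset W^s(Y)\cup\hat\Omega .
\]
The connected set $D$ meets both $B$ and its complement, and it misses
$\hat\Omega$. Hence $Y\in\dB$. The description of backward orbits shows that
$W^u(X)$ misses the box. So $W^u(X)$ misses $W^s(Y)$, and the homoclinic orbits
of $X$ are the transverse ones of Step~3. The saddle $Y$ has no homoclinic
orbit. This proves (i).

The segment $I$ lies in $W^s(X)$ but meets $\cB$ only in the countable set
$I\cap\Omega$. This proves (ii).

For (iii), fix a large $k$ and let $0\le p\le2\cdot10^{-m_k}$. By
\eqref{eq:return}, the $f_p$-orbit of $q$ reaches $D_k$, at a point
$(x(p),y(p))$ that is continuous in $p$. The quantity $u+p-y(p)-u_k$ is negative
at $p=0$ and positive at $p=2\cdot10^{-m_k}$, so it vanishes at some $p_k$. The
next iterate then has first coordinate $u_k$, so the orbit stays in
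$R_0\cup R_1$ and converges to the origin. For $V_{p_k}$ this means that
$q\in W^u(X)\cap B_{p_k}$. By (F1), $I\subset\dB_{p_k}$. Since $p_k\to0$ and
$I\not\subset\dB$, the boundary is discontinuous.
\end{example}

\section{Main Results}\label{sec:results}

\subsection{Vector Field is Parameter Independent}

The first two assumptions are the hypotheses of \cite{CHW}.

\begin{assumption}\label{as:hyp}
The critical elements in $\dB$ are hyperbolic, and each orbit in $\dB$ converges
to one of them in forward time.
\end{assumption}

\begin{assumption}\label{as:trans}
If $X,Y\subset\dB$ are critical elements, possibly equal, then $W^u(X)$ and
$W^s(Y)$ are transverse.
\end{assumption}

\begin{assumption}\label{as:bdd}
For every compact set $K$, the forward orbit of $K\cap B$ is bounded.
\end{assumption}

Assumption~\ref{as:bdd} is automatic when $\cB$ is compact. The next assumption
will replace the first two in our main theorem.

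\begin{assumption}\label{as:T}
If $x\in\dB$ has a bounded orbit, then $E^s(x)+\R V(x)+E^u(x)=T_xM$.
\end{assumption}

\begin{remark}
Assumption~\ref{as:T} holds if the limit sets of each bounded orbit in $\dB$ lie
in hyperbolic sets and the stable and unstable manifolds of that orbit are
transverse. So $\dB$ may be fractal and contain infinitely many periodic orbits.
In Example~\ref{ex:main} the assumption fails along the orbit of $w$.
\end{remark}

Theorem~\ref{thm:fixed} determines when the decomposition
\begin{equation}\label{eq:dec}
\dB=\bigcup\,\{W^s(X):X\subset\dB\text{ is a critical element}\}
\end{equation}
holds. The number of critical elements is not assumed to be finite.

\begin{theorem}\label{thm:fixed}
Under Assumptions~\ref{as:hyp}--\ref{as:bdd} the following are equivalent:
\begin{itemize}
\item[(a)] the decomposition \eqref{eq:dec} holds;
\item[(b)] no critical element in $\dB$ has a homoclinic orbit;
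\item[(c)] $\dB$ contains no cycle;
\item[(d)] Assumption~\ref{as:T} holds.
\end{itemize}
If $n\le2$, Assumptions~\ref{as:hyp} and \ref{as:trans} alone imply (a)--(d).
For every $n\ge3$ there is a smooth field on $\R^n$ that satisfies
Assumptions~\ref{as:hyp}--\ref{as:bdd} and for which (a)--(d) fail.
\end{theorem}

\subsection{Vector Field is Parameter Dependent}

For an unbounded RoA we must exclude orbits that recover by way of longer and
longer excursions.

\begin{assumption}\label{as:N}
For every compact set $K$ there are a compact set $K'$ and a neighborhood $J'$
of $p_0$ such that, for $p\in J'$, the forward orbit of $K\cap B_p$ under $V_p$
lies in $K'$.
\end{assumption}

\begin{remark}
Assumption~\ref{as:N} implies Assumption~\ref{as:bdd}, and it holds when $M$ is
compact or the family is uniformly dissipative. It is also necessary in the
classical setting. If Assumption~\ref{as:hyp} holds with finitely many critical
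elements and no cycle, then the conclusion $\Gamma=\dB$ implies
Assumption~\ref{as:N}, by Lemma~\ref{lem:N}.
\end{remark}

Theorem~\ref{thm:lip} is our main result. It bounds both the displacement of the
boundary and the set of states that enter or leave the RoA.

\begin{theorem}\label{thm:lip}
Let $V$ satisfy Assumption~\ref{as:T}, and let $\{V_p\}$ be a $C^0$ continuous
family satisfying Assumption~\ref{as:N}. For each compact set $K$ there are a
compact set $Q$, a constant $C$, and a neighborhood $J'$ of $p_0$ with the
following property. Let $p,q\in J'$, and suppose that one of them is $p_0$ or
that the family is $C^1$ continuous. Then
\begin{equation}\label{eq:lip}
d(x,\dB_q)\le C\,\|V_p-V_q\|_Q\qquad\text{for all }
x\in K\cap\big(\dB_p\cup(B_p\triangle B_q)\big).
\end{equation}
In particular, $\Gamma=\dB$ and $\dB_p$ is Chabauty continuous at $p_0$.
Moreover, $\dB$ contains every point whose forward orbit is bounded and has a
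limit point in $\dB$.
\end{theorem}

\begin{corollary}\label{cor:comp}
If $\cB$ is compact, Assumption~\ref{as:N} can be omitted from
Theorem~\ref{thm:lip}, and for $p,q$ as there,
\[
d_h(\dB_p,\dB_q)\le C\,\|V_p-V_q\|_Q .
\]
\end{corollary}

\begin{corollary}\label{cor:persist}
Let $V$ satisfy Assumptions~\ref{as:hyp} and \ref{as:trans}, with no cycle in
$\dB$. Let $\{V_p\}$ be $C^1$ continuous and satisfy Assumption~\ref{as:N}. Then
Theorem~\ref{thm:lip} applies. For each compact set $K$ there are finitely many
critical elements $X^i\subset\dB$, including those contained in $K$, whose
continuations satisfy
\[
K\cap\dB_p\subset\bigcup_iW^s(X^i_p)\subset\dB_p
\]
for all $p$ near $p_0$. If $\cB$ is compact, Assumption~\ref{as:N} can be
omitted, and for $J$ sufficiently small
\[
\partial B_J=\bigsqcup_{p\in J}\dB_p=\bigsqcup_{p\in J}\bigcup_iW^s(X^i_p).
\]
\end{corollary}

\begin{remark}
Under the hypotheses of \cite{FH22}, every orbit in $\Gamma$ converges to one of
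finitely many hyperbolic critical elements, which have transverse invariant
manifolds and no cycle. So Lemma~\ref{lem:N} gives Assumption~\ref{as:N}, and
Corollary~\ref{cor:persist} applies. That paper also assumes that every orbit in
$\partial B_J$ converges to some $X^i_p$, so its main theorem follows.
Example~\ref{ex:main} shows that the hypotheses of \cite{CHW} would not have been
enough.
\end{remark}

Theorem~\ref{thm:notrans} makes no transversality assumption.

\begin{theorem}\label{thm:notrans}
Let $V$ satisfy Assumptions~\ref{as:hyp} and \ref{as:bdd}.
\begin{itemize}
\item[(i)] Suppose that \eqref{eq:dec} holds and $\dB$ contains no cycle. Then
for every $C^1$ continuous family satisfying Assumption~\ref{as:N}, we have
$\Gamma=\dB$, and $\dB_p$ is Chabauty continuous at $p_0$.
\item[(ii)] Suppose that \eqref{eq:dec} fails. Then $\dB_p$ is discontinuous at
$p_0$ for some $C^1$ continuous family that equals $V$ outside a compact set.
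\end{itemize}
\end{theorem}

\subsection{Vector Field is Arbitrary}

Let $M$ be compact, and make no assumption on the dynamics of $V$. Define
\[
\delta(\epsilon)=\sup\{d(x,\dB):x\in B(U)\triangle B,\ \|U-V\|_M\le\epsilon\}.
\]
No state farther than $\delta(\epsilon)$ from $\dB$ enters or leaves the RoA
under a perturbation of size $\epsilon$. In particular, the perturbed boundary
lies within $\delta(\epsilon)$ of $\dB$.

\begin{theorem}\label{thm:exact}
Let $M$ be compact and $n\ge2$.
\begin{itemize}
\item[(i)] The following are equivalent:
\begin{itemize}
\item[(a)] $\Gamma=\dB$ for every $C^0$ continuous family;
\item[(b)] $\delta(\epsilon)\to0$ as $\epsilon\to0$;
\item[(c)] $\cB$ contains every point that, for all $\epsilon>0$, is joined to
$P$ by an $\epsilon$-solution of $V$.
\end{itemize}
\item[(ii)] $\delta(\epsilon)=O(\epsilon)$ if and only if every normal $\xi$ to
$\dB$ satisfies $|\xi_t|\to0$ as $t\to\infty$.
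\end{itemize}
\end{theorem}

\subsection{Illustrative Examples}

\begin{example}[Driven Pendulum]
Consider the system $\dot x_1=x_2$, $\dot x_2=-c_1\sin x_1-c_2x_2+c_3$ of
\cite{FH22} on the cylinder, with $c_2>0$ and $0<c_3<c_1$. All sufficiently wide
bands $|x_2|\le m$ are forward invariant, locally uniformly in $c$, so
Assumption~\ref{as:N} holds. The divergence is negative, so periodic orbits
attract and do not lie in $\dB$. If the saddle has no homoclinic orbit, the
Poincar\'e--Bendixson theorem shows that it is the only bounded orbit in $\dB$.
Then Assumption~\ref{as:T} holds, and on compact sets the boundary is a Lipschitz
function of $c$.

Now let the post-disturbance state $y_c$ be Lipschitz in $c$. By \eqref{eq:lip},
the signed distance from $y_c$ to $\dB_c$ is locally Lipschitz. It is positive
exactly when the system recovers, so its nominal value gives a proportional lower
bound on the parameter change needed to lose recovery.
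\end{example}

\begin{example}[Sharpness of the Rate]
Translating a field on $\R^n$ by a vector $p$ changes it by $O(|p|)$ on compact
sets, and moves a compact boundary by exactly $|p|$. So the linear rate cannot
be improved.

Without transversality that rate can fail. Take the downward gradient flow of the
height function on an upright torus, with $B$ the RoA of the minimum. Then $\dB$
consists of two circles crossing at the upper saddle, and one of them contains
the unstable manifold of that saddle. The decomposition holds and there is no
cycle, so the boundary is continuous by Theorem~\ref{thm:notrans}. But a covector
at the upper saddle that annihilates the unstable direction is normal to $\dB$
and grows exponentially. By Theorem~\ref{thm:exact}, $\delta(\epsilon)$ is not
$O(\epsilon)$.
\end{example}

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:pfixed}

The lemmas of this section are stated so that they also serve for families.
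Given a compact set $K'\supset P$, let $Q$ be its closed unit neighborhood and put
\[
Z=\{x\in\cB:\phi_t(x)\in K'\text{ for all }t\ge0\}.
\]
The set $Z$ is compact and forward invariant, and it contains $P$.

Lemma~\ref{lem:shadow} shows that approximate orbits near $Z$ are followed by true
orbits, with an error proportional to the size of the perturbation.

\begin{lemma}\label{lem:shadow}
Under Assumption~\ref{as:T} there are $r,C>0$ with the following property. Let
$\|U_0-V\|_{1,Q}\le r$ and $\|U-U_0\|_Q\le\epsilon\le r$. Let $N$ be a positive
integer and $\gamma:[0,N]\to Z_r$ an $\epsilon$-solution of $U_0$, with
$\gamma(j)\notin P$ for all integers $j\le N-2$. Then there are points
$x_0,\dots,x_N$ on one orbit of $U$, with successive transit times in
$[\frac12,\frac32]$, such that $d(x_j,\gamma(j))\le C\epsilon$. Furthermore:
\begin{itemize}
\item[(i)] if $\gamma(N-1)\in P$, then $x_N\in P$;
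\item[(ii)] if $\gamma(N)\notin P$, then $x_{N-1}\notin P$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
We solve the linearized problem by duality and then apply a fixed point theorem.
Let $y_j=\gamma(j)$, and let $\psi$ be the flow of $U_0$. For small
$v\in T_{y_j}M$ and $\theta\in\R$ put
\[
F_j(v,\theta)=\exp_{y_{j+1}}^{-1}\psi_{1+\theta}(\exp_{y_j}v),\qquad
dF_j(0,0)(v,\theta)=A_jv+\theta b_j .
\]
For small $r$, the quantities $A_j$, $A_j^{-1}$ and $b_j$ are uniformly bounded.
Define a linear map, using maximum norms on both sides, by
\[
\mathcal L(v_0,\dots,v_N,\theta_0,\dots,\theta_{N-1})
=(v_{j+1}-A_jv_j-\theta_jb_j)_{j=0}^{N-1}.
\]
Given covectors $\zeta_j\in T^*_{y_j}M$ for $1\le j\le N$, set
$\zeta_0=\zeta_{N+1}=0$ and
\[
d_j=|\zeta_j-\zeta_{j+1}A_j|+|\zeta_{j+1}b_j|\qquad(0\le j\le N),
\]
where terms containing $\zeta_{N+1}$ are zero. Then
$\|\mathcal L^*\zeta\|_{\ell^1}=\sum_jd_j$.

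First we claim that, for small $r$, there is $C_1$ independent of all the data
with
\begin{equation}\label{eq:sup}
\max_j|\zeta_j|\le C_1\max_jd_j .
\end{equation}
Otherwise there is a sequence of examples with $r\to0$, $\max d_j\to0$, and
$\max|\zeta_j|=|\zeta_l|=1$. Since $\zeta_0=\zeta_{N+1}=0$ and the $A_j^{\pm1}$
are bounded, both $l$ and $N-l$ tend to infinity. Along a subsequence,
$y_l\to x$ and $\zeta_l\to\xi$. For every integer $i$ we then have
$y_{l+i}\to\phi_i(x)$ and $\zeta_{l+i}\to\xi_i$, and also $\xi(V(x))=0$. The
points $\phi_i(x)$ lie in $Z\setminus\operatorname{int}P$, so $x\in\dB$ and its
orbit is bounded. As $\xi(v)=\xi_i(d\phi_iv)$ and $|\xi_i|\le1$, the unit
covector $\xi$ also annihilates $E^s(x)$ and $E^u(x)$. This contradicts
Assumption~\ref{as:T}.

Next, fix $l$ and apply \eqref{eq:sup} to
$\tilde\zeta_j=e^{-\sigma|j-l|}\zeta_j$. Its defects satisfy
\[
\tilde d_j\le e^{\sigma}e^{-\sigma|j-l|}d_j
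+(e^\sigma-1)\|A_j\|\,|\tilde\zeta_{j+1}| .
\]
Choose $\sigma>0$ so that $C_1(e^\sigma-1)\|A_j\|\le\frac12$ always. Then
$|\zeta_l|\le2C_1e^\sigma\sum_je^{-\sigma|j-l|}d_j$. Summing over $l$ gives
$\|\zeta\|_{\ell^1}\le C_0\|\mathcal L^*\zeta\|_{\ell^1}$ with $C_0$ uniform. By
duality, every $e$ has a preimage under $\mathcal L$ of norm at most $C_0\|e\|$.

Now define $G_j$ like $F_j$, using the flow of $U$, and write
$G_j(v,\theta)=A_jv+\theta b_j+e_j(v,\theta)$. By Gronwall's inequality,
$|F_j(0,0)|+|G_j-F_j|\le C_2\epsilon$ with $C_2$ uniform. Put $C=2C_0C_2$. As
$r\to0$, the derivative of $(t,x)\mapsto\psi_t(x)$ converges uniformly to that of
$\phi$, which is uniformly continuous. So for small $r$,
\[
|e_j(v,\theta)|\le C_2\epsilon+\frac{1}{2C_0}\max(|v|,|\theta|)\le\frac{C\epsilon}{C_0}
\qquad\text{when }|v|,|\theta|\le C\epsilon .
\]
To each $z$ in the closed ball of radius $C\epsilon$ in the domain of
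$\mathcal L$, assign the set of $z'$ in that ball with $\mathcal Lz'=e(z)$. These
sets are nonempty and convex, and the assignment has a closed graph. Kakutani's
theorem gives a fixed point, for which $v_{j+1}=G_j(v_j,\theta_j)$. Take
$x_j=\exp_{y_j}v_j$.

Finally, there is $c>0$ such that, for small $r$, any $2r$-solution of $V$ that
starts in $P$ is at distance at least $c$ from $M\setminus P$ from time $\frac12$
on. Taking $Cr<c$ gives (i) and (ii).
\end{proof}

Lemma~\ref{lem:shadow} applies only near $Z$. Lemma~\ref{lem:near} shows that an
approximate orbit which reaches $P$ was near $Z$ all along.

\begin{lemma}\label{lem:near}
Under Assumption~\ref{as:T}, for each $\rho>0$ there is $\epsilon>0$ such that
every $\epsilon$-solution of $V$ that lies in $K'$ and ends in $P$ is contained in
$Z_\rho$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
We may assume $\rho<r$. Suppose that there are counterexamples $\gamma_k$ with
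$\epsilon_k\to0$, and continue each by an orbit of $V$ in $P$. Start $\gamma_k$ at
the last time at which its distance from $Z$ is $\rho$. Along a subsequence,
$\gamma_k(0)\to y$. The forward orbit of $y$ lies in $K'\cap\overline{Z_\rho}$,
and $y\notin Z$. Hence $y\notin\cB$.

Apply Lemma~\ref{lem:shadow}(i) with $U=U_0=V$, where $N-1$ is the first integer
time at which $\gamma_k$ is in $P$. It gives a point of $B$ within $C\epsilon_k$
of $\gamma_k(0)$. So $y\in\cB$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:asym}
Suppose Assumptions~\ref{as:bdd} and \ref{as:T} hold. If the forward orbit of $y$
is bounded and has a limit point in $\dB$, then $y\in\dB$. If $X\subset\dB$ is a
hyperbolic critical element, then $W^u(X)$ meets $B$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:asym}]
Follow the orbit of $y$ until it is very close to its limit point in $\dB$, and
then switch to a nearby orbit in $B$. This gives $\epsilon$-solutions from $y$ to
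$P$ for all $\epsilon$. By Assumption~\ref{as:bdd} they lie in a single compact
set $K'$. Lemma~\ref{lem:near} gives $y\in\cB$, and $y\notin B$ because orbits in
$B$ have no limit points in $\dB$.

For the second claim, fix a small $\epsilon$ and such a curve starting on $X$.
Precede it by $m$ units of time on $X$. The resulting curve lies in $Z_r$, so
Lemma~\ref{lem:shadow} applies. As $m\to\infty$, the shadowing orbits converge
along a subsequence to an orbit that meets $P$ and whose past stays within
$O(\epsilon)$ of $X$. By (F2) it lies in $W^u(X)$.
\end{proof}

Lemma~\ref{lem:chain} is the reason that no finiteness assumption is needed.

\begin{lemma}\label{lem:chain}
Suppose Assumption~\ref{as:hyp} holds and $\dB$ contains no cycle. Then every
chain transitive subset of $\dB$ is a critical element.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Call a chain transitive subset of $\dB$ nontrivial if it is not a critical
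element, and suppose that one exists. The intersection of a totally ordered
family of nontrivial sets is a Hausdorff limit of its members. It is chain
transitive by (F3) and nontrivial by (F2). By Zorn's lemma there is a minimal
nontrivial set $L$.

Suppose that $L$ contains infinitely many critical elements. A sequence of
distinct ones converges to a chain transitive set, which is nontrivial by (F2)
and so equals $L$. Any two nonempty open subsets of $L$ are then met by a common
periodic orbit. By Baire's theorem some $x\in L$ has $\omega(x)=L$, contrary to
Assumption~\ref{as:hyp}.

So $L$ contains finitely many critical elements, and at least one. By (F3) each
of them is the source of a noncritical orbit in $L$, and by
Assumption~\ref{as:hyp} that orbit converges to one of them. This produces a
cycle, a contradiction.
\end{proof}

\begin{lemma}\label{lem:N}
Let $\{V_p\}$ be $C^0$ continuous. Suppose that every orbit of $V$ in $\Gamma$
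converges to a hyperbolic critical element, and that $\Gamma$ contains no
infinite heteroclinic sequence. Then Assumption~\ref{as:N} holds.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
Call $x$ bad if there are $p_k\to p_0$ and $x_k\in B_{p_k}$ with $x_k\to x$, such
that the diameters of the forward orbits of $x_k$ under $V_{p_k}$ tend to
infinity. If Assumption~\ref{as:N} fails, there is a bad point $x$. It is not in
$B$, so it lies in $\Gamma$, and hence in some $W^s(X)$.

Fix a small compact neighborhood of $X$ as in (F2). The orbits of $x_k$ enter it
in bounded time, remain for times tending to infinity, and then leave it. A limit
$x'$ of the exit points has its backward orbit in this neighborhood, so
$x'\in W^u(X)\setminus X$. The orbits are uniformly bounded up to the exit, so
$x'$ is bad. Iterating gives an infinite heteroclinic sequence in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
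Assume (a). A homoclinic orbit of $X\subset\dB$ would be transverse, so $X$ would
be periodic. By the Birkhoff--Smale theorem, $\overline{W^s(X)}\subset\dB$ would
contain a horseshoe, and hence an orbit converging to no critical element. This
proves (b). A cycle of transverse connections yields a homoclinic orbit by the
Inclination Lemma \cite[Section~5]{FH22}, so (b) implies (c).

Assume (c), and let $x\in\dB$ have a bounded orbit. By (F3) and
Lemma~\ref{lem:chain}, $x\in W^u(X)\cap W^s(Y)$ for critical elements
$X,Y\subset\dB$. The tangent spaces of these manifolds at $x$ are
$E^u(x)+\R V(x)$ and $E^s(x)+\R V(x)$. So Assumption~\ref{as:trans} gives (d).
Finally, (d) implies (a) by Lemma~\ref{lem:asym} and Assumption~\ref{as:hyp}.

If $n\le2$, the critical elements in $\dB$ are repelling or are saddle points,
and transversality forbids orbits between saddles. So heteroclinic sequences in
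$\dB$ have at most two terms. This gives (c), and Lemma~\ref{lem:N} for the
constant family gives Assumption~\ref{as:bdd}. For $n\ge3$, take the product of
the field $V_0$ of Example~\ref{ex:main} with $\dot s=-s$ on $\R^{n-3}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:lip} and \ref{thm:notrans} and Corollaries}
\label{sec:plip}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
We shadow orbits of $V_p$ by orbits of $V_q$. Orbits that reach $P$ give nearby
points of $B_q$, and orbits in $\dB_p$ give nearby points of its complement.

Let $K^1$ and $K^2$ be the closed neighborhoods of $K\cup P$ of radii $1$ and
$2$. Take $K'$ from Assumption~\ref{as:N} for $K^2$, and let $Q,Z,r,C$ be as in
Section~\ref{sec:pfixed}. By Lemma~\ref{lem:near}, for $p$ near $p_0$ the forward
orbit of $K^2\cap B_p$ under $V_p$ lies in $Z_{r/2}$. By continuity, that of
$K^1\cap\dB_p$ lies in $Z_r$.

Let $\epsilon=\|V_p-V_q\|_Q$. Shrink $J'$ so that $\epsilon\le r$, $C\epsilon\le1$,
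and at least one of $V_p,V_q$ is within $r$ of $V$ in $\|\cdot\|_{1,Q}$. Call
that one $U_0$ and put $U=V_q$. Every orbit of $V_p$ in $Q$ is an
$\epsilon$-solution of $U_0$, so Lemma~\ref{lem:shadow}(i) gives
\begin{equation}\label{eq:in}
d(x,B_q)\le C\epsilon\qquad\text{for }x\in K^2\cap B_p .
\end{equation}

Now let $x\in K^1\cap\dB_p$. Its orbit under $V_p$ never meets $P$. By
Lemma~\ref{lem:shadow}(ii), for each $N$ there is a point within $C\epsilon$ of
$x$ whose orbit under $V_q$ avoids $P$ up to time $(N-1)/2$. A limit of these
points lies outside $B_q$. By \eqref{eq:in}, the closed ball of radius
$C\epsilon$ about $x$ also meets $\overline{B_q}$. The ball is connected, so
\begin{equation}\label{eq:bd}
d(x,\dB_q)\le C\epsilon\qquad\text{for }x\in K^1\cap\dB_p .
\end{equation}

For $x\in K\cap(B_p\setminus B_q)$, the bound \eqref{eq:lip} follows from
\eqref{eq:in}. For $x\in K\cap(B_q\setminus B_p)$, apply \eqref{eq:in} with $p$
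and $q$ exchanged to find a point of $\dB_p$ within $C\epsilon$ of $x$, and then
use \eqref{eq:bd}. This proves \eqref{eq:lip} with constant $2C$.

Taking $q=p_0$ in \eqref{eq:in} gives $\Gamma\subset\cB$, so $\Gamma=\dB$.
Chabauty continuity follows from \eqref{eq:bd} applied in both directions. The
last assertion is Lemma~\ref{lem:asym}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
Let $K'$ be the closed unit neighborhood of $\cB$, so that $Z=\cB$. An orbit of
$V_p$ that reaches $P$ from outside $K'$ has a final segment in $K'$ that starts
at distance $1$ from $Z$. For $p$ near $p_0$ this contradicts
Lemma~\ref{lem:near}. Hence $B_p\subset K'$, and Assumption~\ref{as:N} holds.
Apply Theorem~\ref{thm:lip} with $K=K'$.
\end{proof}

The remaining two proofs use the following consequence of Lemma~\ref{lem:chain}.

\begin{lemma}\label{lem:iso}
Suppose Assumption~\ref{as:hyp} holds and $\dB$ contains no cycle. Then
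$Z\cap\dB$ contains only finitely many critical elements $X^i$. There is $\rho>0$
such that, if $\|U-V\|_{1,Q}\le\rho$, every forward orbit of $U$ contained in
$\overline{Z_\rho}\setminus P$ converges to the continuation of some $X^i$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
A Hausdorff limit of distinct critical elements in $Z\cap\dB$ would be a critical
element by (F3) and Lemma~\ref{lem:chain}. This contradicts (F2), so their number
is finite.

If no $\rho$ works, take counterexamples with $\rho\to0$. Along a subsequence,
their $\omega$-limit sets converge to a chain transitive set of $V$ in
$Z\setminus\operatorname{int}P$. This set is invariant, so it lies in $\dB$, and
by Lemma~\ref{lem:chain} it is some $X^i$. The orbits therefore end up in the
neighborhood of $X^i$ given by (F2), and converge to its continuation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:persist}]
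Theorem~\ref{thm:fixed} gives Assumption~\ref{as:T}. Choose $Z$ as in the proof of
Theorem~\ref{thm:lip}, and take $X^i$ and $\rho$ from Lemma~\ref{lem:iso}. By
Lemma~\ref{lem:near}, for $p$ near $p_0$ the forward orbit of $K\cap\dB_p$ lies in
$\overline{Z_\rho}\setminus P$. This gives the first inclusion.

By Lemma~\ref{lem:asym}, $W^u(X^i)$ meets $B$. Local unstable manifolds vary
continuously and $B_J$ is open, so $W^u(X^i_p)$ meets $B_p$ for $p$ near $p_0$.
Then (F1) gives the second inclusion.

If $\cB$ is compact, Assumption~\ref{as:bdd} holds, so Theorem~\ref{thm:fixed} and
Corollary~\ref{cor:comp} apply. We may take $K$ to contain all the sets
$\overline{B_p}$. The equality $\partial B_J=\bigsqcup_p\dB_p$ follows from
\eqref{eq:in}, applied at each $q\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notrans}]
For (i), we first check that the conclusion of Lemma~\ref{lem:near} still holds.
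If it fails for a small $\rho$, the first paragraph of its proof gives a point
$y\notin\cB$ whose forward orbit lies in $\overline{Z_\rho}$. By
Lemma~\ref{lem:iso} and \eqref{eq:dec}, $y\in W^s(X^i)\subset\dB$, a
contradiction. This conclusion and Assumption~\ref{as:N} give $\Gamma\subset\cB$.
So $\Gamma=\dB$, and this set contains the upper limit of $\dB_p$.

For the lower limit, let $x\in W^s(X)\subset\dB$. A small ball about $x$ contains
a point of $B$. For $p$ near $p_0$ that point lies in $B_p$, and the ball also
meets $W^s(X_p)$, which is disjoint from $B_p$. So the ball meets $\dB_p$.

For (ii) we use the connecting lemma \cite{Ha,WX}, in the following form.
\begin{quote}
Let $z$ lie on no critical element of a $C^1$ field $V$ on a compact manifold, and
let $\mathcal U$ be a $C^1$ neighborhood of $V$. There are $\lambda,T>1$ such that
the following holds for all small $s>0$. Let $a,b$ lie outside the
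$s$-neighborhood $\Delta$ of $\phi_{[0,T]}(z)$. If the forward orbit of $a$ and the
backward orbit of $b$ both pass within $s/\lambda$ of $z$, then some
$U\in\mathcal U$, equal to $V$ outside $\Delta$, has $b$ on the forward orbit of
$a$.
\end{quote}
By Assumption~\ref{as:bdd}, the orbit segments below lie in one compact set, so
compactness of $M$ is immaterial.

Since \eqref{eq:dec} fails, there are $X\subset\dB$ and $y\in W^s(X)\setminus\cB$.
By (F1) there is $z\in W^u(X)\setminus X$ in $\cB$, and $z\notin B$. Put
$a=\phi_{-1}(z)$. For small $s$, the tube $\Delta$ is disjoint from $P$, from the
closure of the forward orbit of $y$, and from the closure of the backward orbit of
$a$. Choose $b\in P$ on the forward orbit of a point of $B$ within $s/\lambda$ of
$z$.

For the resulting field $U$, the manifold $W^u(X)$ meets $B(U)$, and $y$ still
lies in $W^s(X)$. By (F1), $y\in\dB(U)$. We obtain fields $U_k\to V$ in $C^1$, equal
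to $V$ outside a fixed bounded neighborhood of the forward orbit of $z$, with
$y\in\dB(U_k)\setminus\dB$. Linear interpolation between them gives the family.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:pexact}

For necessity we must realize an approximate orbit by an autonomous perturbation
of comparable size. Lemma~\ref{lem:real} does this.

\begin{lemma}\label{lem:real}
Let $M$ be compact, $n\ge2$, and $\epsilon$ small. If an $\epsilon$-solution of
$V$ joins $x$ to a point $z\in\dB$, then there is $U$ with
$\|U-V\|_M\le4\epsilon$ and $x\in B(U)\triangle B$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
We first choose a field $U_0$ within $\epsilon$ of $V$, a trapping region $O$ for
$U_0$, and an $\epsilon$-solution of $V$ from $x$ into the interior of $O$. If
$x\notin B$, take $U_0=V$ and $O=P$, and continue the given curve by switching to
an orbit in $B$.

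If $x\in B$, choose a recurrent point $z'\in\omega(z)$. By the elementary $C^0$
closing lemma, some field within $\epsilon/2$ of $V$ has a critical element $X$
through $z'$. Since $P$ is trapping and $z'\notin P$, $X$ misses $P$. Add the field
$-\Lambda\nabla d(\cdot,X)^2$, with $\Lambda$ large, cut off to a neighborhood of
$X$ so thin that the change is less than $\epsilon/2$. For the resulting field
$U_0$, a thinner ball or tube $O$ around $X$ is trapping and disjoint from $P$.
Continue the given curve along the orbit of $z$ until it enters the interior of
$O$.

If $x\in O$, take $U=U_0$. Otherwise smooth the curve and put it in general
position, keeping $x$ fixed. It becomes an immersed $2\epsilon$-solution that is
transverse to $\partial O$. It is embedded if $n\ge3$, and has finitely many
transverse double points if $n=2$. Stop it at its first meeting with
$\partial O$, cut out its loops, and round the corners. The two velocities at a
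corner are independent, and rounding replaces them by convex combinations. So we
obtain an embedded $3\epsilon$-solution from $x$ that enters $O$ transversally.

Extend its velocity to a nearby vector field, and glue this to $U_0$ with a cutoff
function supported very near the arc. The result $U$ is within $4\epsilon$ of $V$.
It points into $O$, since near the end of the arc it is a convex combination of two
fields that do. The orbit of $x$ enters $O$ and stays there. As $P$ is also
trapping for $U$, we have $x\in B(U)$ in the first case and $x\notin B(U)$ in the
second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(i)]
Suppose (b) fails. Then there are $U_k\to V$ and $x_k\in B(U_k)\triangle B$ with
$x_k\to x\notin\dB$. If $x$ were in $B$, then $x_k$ would lie in both sets for
large $k$. So $x\notin\cB$ and $x_k\in B(U_k)$. Hence $x$ is joined to $P$ by
$\epsilon$-solutions for all $\epsilon$, and (c) fails.

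Suppose (c) fails at a point $x\notin\cB$. The $\epsilon$-solutions from $x$ to $P$
cross $\dB$. Lemma~\ref{lem:real} gives $U_k\to V$ with $x\in B(U_k)$.
Interpolating gives a family with $x\in\Gamma$, so (a) fails.

Finally, a point of $\Gamma\setminus\dB$ is a limit of points of
$B_{p_k}\setminus B$ with $p_k\to p_0$. So (b) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(ii)]
Write $\varrho=d(\cdot,\dB)$. We show that decay of the normals makes $\varrho$
contract in backward time, and that a linear bound on $\delta$ makes the normals
integrable in time.

Suppose that all normals decay. The unit normals form a compact set and the cone
of normals is invariant, so the decay is uniform. Fix $T$ with
$|\xi_T|\le\frac14|\xi|$ for all normals $\xi$. We claim that, for some $r>0$,
\begin{equation}\label{eq:contract}
\varrho(\phi_{-T}(y))\le\tfrac12\varrho(y)\qquad\text{whenever }\varrho(y)\le r .
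\end{equation}
Let $c$ be a unit speed minimizing geodesic from $\dB$ to $y$, and put
$g(s)=\varrho(\phi_{-T}(c(s)))$. This function is Lipschitz and $g(0)=0$. At an
interior zero of $g$, the derivative vanishes if it exists. If $g(s)>0$, let
$z=\phi_{-T}(c(s))$, let $z_0\in\dB$ be a nearest point to $z$, and let $\zeta$ be
the differential of $d(\cdot,z_0)$ at $z$. Since $\varrho\le d(\cdot,z_0)$ with
equality at $z$, we have $g'(s)\le|\zeta_T|$ wherever $g'$ exists. The covector
$\zeta$ is the parallel transport of a unit Fr\'echet normal at $z_0$. By uniform
continuity, $|\zeta_T|\le\frac12$ when $r$ is small. Integration gives
\eqref{eq:contract}.

By Gronwall's inequality, there is $C_3$ such that every $\epsilon$-solution of
$V$ satisfies
\begin{equation}\label{eq:step}
\varrho(\gamma(t-T))\le\tfrac12\varrho(\gamma(t))+C_3\epsilon
\qquad\text{whenever }\varrho(\gamma(t))\le r .
\end{equation}
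Let $\|U-V\|_M\le\epsilon$ with $\epsilon$ small, let $x\in B(U)\triangle B$, and
let $\gamma$ be the orbit of $x$ under $U$. If $\gamma$ meets $\dB$ at a time
$t\ge0$, iterate \eqref{eq:step} backward from $t$ to a time in $(-T,0]$. This
gives $\varrho=O(\epsilon)$ at that time, and hence $\varrho(x)=O(\epsilon)$.

Otherwise the forward orbit stays in $B$ and $x\notin B(U)$. The compact set
$B\cap\{\varrho\ge r\}$ lies in $B(U)$ for small $\epsilon$, so
$\varrho(\gamma(t))<r$ for all $t\ge0$. Then \eqref{eq:step} gives
$\varrho(x)\le2^{-k}r+2C_3\epsilon$ for every $k$. In both cases the constants are
independent of $x$ and $U$, so $\delta(\epsilon)=O(\epsilon)$.

Conversely, suppose that $\delta(4\epsilon)\le C\epsilon$ for small $\epsilon$. Let
$\xi\ne0$ be a Fr\'echet normal to $\dB$ at $x$, and fix $T>0$. Choose a
time-dependent $C^1$ field $u$ with $|u|\le1$ and
$\xi_t(u(t,\phi_t(x)))=|\xi_t|$ on $[0,T]$. Let $\gamma_\epsilon$ solve
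\[
\dot\gamma=V(\gamma)-\epsilon\,u(t,\gamma),\qquad\gamma(T)=\phi_T(x)\in\dB .
\]
By variation of constants, $\gamma_\epsilon(0)=\exp_x(\epsilon v+o(\epsilon))$ with
$\xi(v)=\int_0^T|\xi_t|\,dt$. A nearest point of $\dB$ to $\gamma_\epsilon(0)$ lies
within $O(\epsilon)$ of $x$, so the definition of a Fr\'echet normal gives
\[
|\xi|\,\varrho(\gamma_\epsilon(0))\ge\epsilon\,\xi(v)-o(\epsilon).
\]
By Lemma~\ref{lem:real}, $\varrho(\gamma_\epsilon(0))\le C\epsilon$. Letting
$\epsilon\to0$, we find
\[
\int_0^T|\xi_t|\,dt\le C|\xi| .
\]
This inequality passes to limits, so it holds for all normals and all $T$. The
function $\log|\xi_t|$ has bounded derivative, so integrability of $|\xi_t|$
implies $|\xi_t|\to0$.
\end{proof}

\section{Conclusion}\label{sec:conc}

A transversality condition on the nominal RoA boundary makes that boundary a
Lipschitz function of the vector field, whether or not it is chaotic. For an
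unbounded RoA one must also exclude long excursions. The hypotheses of Chiang,
Hirsch and Wu do not give even continuity or the decomposition in dimension three
and above. For a bounded RoA they give both, and the Lipschitz estimate, exactly
when the critical elements on the boundary have no homoclinic orbits.

For arbitrary vector fields our criteria are exact but one-sided.
Theorem~\ref{thm:exact} decides whether the perturbed boundary stays near the
nominal one, which is what the recovery problem requires. It does not decide
whether every nominal boundary point stays near the perturbed boundary, and we
have not found a necessary and sufficient condition for that.

\end{document}
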